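\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ag}{\mathsf{Ag}}
\newcommand{\bK}{\bar{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\oi}{{\bar\imath}}
\newcommand{\has}[1]{\langle #1\rangle}
\newcommand{\cond}{\mathtt{cond}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\fire}{\mathsf{fire}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
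\newcommand{\stay}{\mathsf{stay}}
\newcommand{\nd}{\mathsf{node}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\echo}{\mathsf{echo}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\nxt}{\mathsf{next}}

\title{An Undecidability Proof for the Logic of\\ One Repeated Announcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that one statement is publicly announced again and again. The satisfiability problem for this process asks whether a given description of the agents' knowledge over time is true of some epistemic state.
We prove that for two S5 agents the problem is $\Sigma^1_1$-complete, although the statement is fixed, it has modal depth 1, and the language has no common knowledge.
On arbitrary frames, the problem is decidable at depth 1 and $\Sigma^1_1$-complete at depth 2.
We also prove that no algorithm recognises the eventually self-refuting formulas of two-agent S5.
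To our knowledge, all of these questions were open.
\end{abstract}

\section{Introduction}

In public announcement logic~\cite{plaza}, announcing a formula $\theta$ deletes the worlds of a Kripke model where $\theta$ is false. This changes what the agents know, so $\theta$ may become false at further worlds, and a second announcement of $\theta$ can be informative.
The muddy children puzzle rests on this effect, as does van Benthem's account of the iterated elimination of strategies in games~\cite{vb}.
In these examples a single statement is repeated, and the accessibility relations are equivalence relations.
To reason about such a process, one adds an operator $[\theta^*]$, read as ``after any number of announcements of $\theta$''. A basic question is whether the resulting logic is decidable, or at least axiomatisable.

Miller and Moss~\cite{mm} proved that satisfiability is $\Sigma^1_1$-complete for three fragments of the logic of iterated announcements. Their results concern arbitrary accessibility relations and, as far as we are aware, each of them either iterates more than one formula or also uses the transitive closure (common knowledge) modality.
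On the positive side, Li and Wang recently obtained decidability for a single S5 agent (we follow the account in~\cite[Section~1]{yops}).
This leaves the setting of the examples above: one repeated formula and no common knowledge operator. We know of no answer for it, either for several S5 agents or for arbitrary frames.

A second question concerns $\theta$ itself. Holliday and Icard~\cite{hi} call $\theta$ \emph{eventually self-refuting} if repeating it removes each world after finitely many rounds. For one S5 agent, they show that this happens exactly when $K\theta$ is unsatisfiable, which is a decidable criterion.
Yamada~\cite{yev,yops} studies this and related notions for several agents. He characterises the formulas whose \emph{transfinite} repetition empties every model, and he shows that if repetition stabilises in finite time on every model, then it does so within a uniform bound.
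We know of no earlier result on deciding eventual self-refutation or finite stabilisation for several agents.

\paragraph*{Our contribution}
We answer both questions, and for each we find the modal depth of $\theta$ at which undecidability begins. The table gives the worst case for each depth.
\begin{center}
\begin{tabular}{l|ccc}
 & depth 0 & depth 1 & depth $\geq 2$\\ \hline
satisfiability, S5, $\geq 2$ agents & decidable & $\Sigma^1_1$-complete & $\Sigma^1_1$-complete\\
satisfiability, all frames, $\geq 1$ agent & decidable & decidable & $\Sigma^1_1$-complete\\
eventual self-refutation, S5, $\geq 2$ agents & decidable & decidable & $\Sigma^0_1$-complete
\end{tabular}
\end{center}
The two $\Sigma^1_1$ lower bounds each use one fixed formula $\theta$. The lower bounds for S5 also hold for K45 and KD45. Finite stabilisation is $\Sigma^0_1$-complete at depth 2 as well.

\subparagraph*{Our reduction} builds on Achilleos's undecidability proof for epistemic planning~\cite{ach}. He attaches two long paths to a root, recognises their ends with formulas of depth 1, and compares the paths by deleting their ends in lockstep. For S5, he gives the paths a direction by alternating between two agents. The deleting actions then have a single event, so they are public announcements.

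We use such a shrinking path as a \emph{timer}: its first world disappears in the round given by its length. In our setting no plan builds the paths and no planner chooses the next announcement, so the paths come from an arbitrary model and $\theta$ must verify them. The new ingredient is a chain of worlds that survives only if one timer is exactly two, or exactly three, times as long as another.

Some other ingredients have precedents. Numbers are represented by the stages of a deletion or fixed-point process in~\cite{mm,dgk}, and by the arrival times of signals in~\cite{kr}. Reducing tilings to a nilpotency property, as we do for self-refutation, goes back to Kari~\cite{kari}. Our decision procedure adapts the use of monadic second-order logic for products of modal and temporal logics~\cite{gkwz}.

Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:s5} gives the reduction for two S5 agents, and Section~\ref{sec:k2} adapts it to one agent on arbitrary frames. Section~\ref{sec:k1} shows that the adaptation cannot be done at depth 1. Section~\ref{sec:esr} treats eventual self-refutation, and Section~\ref{sec:concl} closes with its decidable case.

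\section{Background}\label{sec:back}

Let $\ag$ be a finite set of agents. \emph{Epistemic formulas} are built from $\bot$ and countably many variables using $\neg$, $\land$ and $K_i$ for $i\in\ag$. We write $\bK_i$ for $\neg K_i\neg$, and we drop the index when there is one agent. The \emph{modal depth} of a formula is the greatest number of nested operators $K_i$ in it.

A \emph{model} is a triple $\M=(W,(R_i)_{i\in\ag},V)$, where $R_i\subseteq W^2$ and $V$ assigns a set of variables to each world. We write $R_i(w)$ for the set of $R_i$-successors of $w$. As usual, $K_i\varphi$ is true at $w$ when $\varphi$ is true throughout $R_i(w)$.

Fix an epistemic formula $\theta$. Let $\M_0=\M$, and let $\M_{t+1}$ be the possibly empty restriction of $\M_t$ to the worlds $w$ with $(\M_t,w)\models\theta$. The \emph{lifetime} of $w$ is
\[
\ell(w)=\sup\{t\mid w \text{ belongs to } \M_t\}\in\N\cup\{\infty\}.
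\]
We say that $w$ is \emph{alive at time} $t\in\N$ if $t\leq\ell(w)$. A formula $\varphi$ \emph{holds at $w$ at time $t$} if, in addition, $(\M_t,w)\models\varphi$. Thus $\theta$ holds at $w$ exactly at the times $t<\ell(w)$.

The language $\mathsf{L}(\theta)$ adds two operators to the epistemic language:
\begin{align*}
(\M,w)&\models\X\varphi &&\text{iff}& &\ell(w)\geq1 \text{ and } (\M_1,w)\models\varphi;\\
(\M,w)&\models\G\varphi &&\text{iff}& &(\M_t,w)\models\varphi \text{ for every } t\in\N \text{ with } t\leq\ell(w).
\end{align*}
These are the usual operators $\neg[\theta]\neg$ and $[\theta^*]$. We let $\F\varphi=\neg\G\neg\varphi$. Note that $\G\theta$ expresses $\ell(w)=\infty$. The formula $\X^n\top$ expresses $\ell(w)\geq n$, and one can compute an equivalent epistemic formula~\cite{plaza}.

\begin{definition}
Let $\mathcal{C}$ be a class of frames.
\begin{itemize}
\item The \emph{satisfiability problem for $\theta$} asks whether a given formula of $\mathsf{L}(\theta)$ is true at some world of some model based on $\mathcal{C}$.
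\item $\theta$ is \emph{eventually self-refuting} if in every such model, every world has finite lifetime.
\item $\theta$ is \emph{finitely stabilising} if for every such model $\M$, there is a $t$ with $\M_t=\M_{t+1}$.
\end{itemize}
\end{definition}

\begin{remark}
If $\theta$ has depth 0, then $\M_1=\M_2$ and $\G\varphi$ is equivalent to $\varphi\land\neg\X\neg\varphi$. So $\mathsf{L}(\theta)$ reduces to ordinary public announcement logic, which is decidable on the classes below.
\end{remark}

\paragraph*{Frame conditions}
We consider the class K of all frames, the class K45 of transitive and Euclidean frames, and its subclasses KD45 (serial) and S5 (reflexive). Only the initial model has to be based on the class. Each class is first-order definable and closed under disjoint unions. Its epistemic logic is compact, and it is decidable~\cite{hm}.

An \emph{$i$-cell} is a set of the form $R_i(w)$. The only property of K45 frames that our reductions use is that
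\begin{equation}\label{eq:cell}
R_i(v)=C \text{ for every $i$-cell $C$ and every } v\in C.
\end{equation}
In an S5 frame, the $i$-cells are the equivalence classes of $R_i$. When we construct an S5 model, all cells that we do not mention are singletons. This covers any agents other than $1$ and $2$.

\begin{lemma}\label{lem:upper}
On each of the four classes, the satisfiability problem for $\theta$ is in $\Sigma^1_1$.
\end{lemma}
\begin{proof}
Let $(\M,w)\models\varphi$. For each $t$, expand $\M$ by a predicate for being alive at time $t$ and, for each subformula of $\varphi$ or $\theta$, a predicate for its holding at time $t$. The clauses that relate these predicates are first-order, except the one for $\G$. That clause is a condition on the predicates at a single world, so it passes to substructures. Hence a countable elementary substructure containing $w$ satisfies $\varphi$ and is based on the same class. So $\varphi$ is satisfiable if and only if there are a model on a subset of $\N$ and a table of these predicates that meet certain arithmetical conditions.
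\end{proof}

\paragraph*{Roles}
We specify each announcement by a finite list of \emph{roles} $\rho$, each with a \emph{condition} $\cond(\rho)$. Each role has its own variable. The name $\rho$ also stands for the formula saying that this variable is true and the variables of the other roles are false. So a world has at most one role, and we call it \emph{plain} if it has none. Our announcements will be such that a world with role $\rho$ satisfies $\theta$ exactly when it satisfies $\cond(\rho)$.

For a set $C$ of worlds, let $\lambda(C,\rho)$ be the supremum of the lifetimes of the worlds of $C$ with role $\rho$, or $-1$ if there are none. If $w$ is alive at time $t$, then
\[
\bK_i\rho \text{ holds at $w$ at time $t$}\quad\text{iff}\quad t\leq\lambda(R_i(w),\rho).
\]
For two agents, we write $\oi=3-i$, and roles come in pairs $\rho^1,\rho^2$. We then abbreviate $\bK_i\rho^i$ to $\has{\rho}_i$, and for an $i$-cell $C$ we abbreviate $\lambda(C,\rho^i)$ to $\lambda_C(\rho)$.

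\paragraph*{Tilings and the Reduction Plan}
A \emph{tile system} is a finite set $T$ with two relations $H_2,H_3\subseteq T^2$. A \emph{tiling} is a map $f:\N^2\to T$ such that for all $a,b$,
\[
(f(a,b),f(a+1,b))\in H_2\quad\text{and}\quad(f(a,b),f(a,b+1))\in H_3.
\]
Tilings of finite squares are defined in the same way. By K\H{o}nig's lemma, a tiling exists if and only if all finite squares can be tiled. We use two known results.
\begin{itemize}
\item The set of tile systems that have no tiling is $\Sigma^0_1$-complete~\cite{berger}.
\item Given also $\tau_0\in T$, it is $\Sigma^1_1$-complete to decide whether there is a \emph{recurring tiling}, that is, one with $f(a,0)=\tau_0$ for infinitely many $a$~\cite{harel}.
\end{itemize}

\subparagraph*{The overall idea} is to display the tile $f(a,b)$ at time $2^a3^b$. The two neighbours of the tile shown at time $t$ then appear at times $2t$ and $3t$. To connect times $t$ and $kt$, we use a world that carries the tile as a variable and sees two timers, of lengths $t$ and $kt$.

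\section{The Satisfiability Problem is Undecidable for Two-agent S5}\label{sec:s5}

\subsection{The Announcement}

For $i\in\{1,2\}$ and $k\in\{2,3\}$, we use the shorthands
\[
\full_i=\has{s}_i\land\has{x_0}_i\land\has{x_1}_i\land\bigwedge_{h=0}^{3}\has{y_h}_i,
\qquad
\ok_{k,i}=\has{\base}_i\lor\has{\step_k}_i .
\]
The roles and their conditions are:
\begin{align*}
\cond(s^i)&=\bot;\\
\cond(c^i)=\cond(x_0^i)=\cond(y_0^i)&=\has{c}_\oi;\\
\cond(x_1^i)&=\has{x_0}_i;\\
\cond(y_h^i)&=\has{y_{h-1}}_i\qquad(1\leq h\leq3);\\
\cond(\base^i)&=(\has{s}_i\leftrightarrow\has{x_0}_i)\land(\has{s}_i\leftrightarrow\has{y_0}_i);\\
\cond(\step_k^i)&=(\full_i\to\full_\oi)\land\ok_{k,\oi}\\
&\qquad\land(\has{x_0}_i\leftrightarrow\has{x_1}_\oi)\land(\has{y_0}_i\leftrightarrow\has{y_k}_\oi).
\end{align*}
In this section the announcement is $\theta_1=\bigwedge_\rho(\rho\to\cond(\rho))$. It has modal depth 1, and plain worlds have infinite lifetime.

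Intuitively, $x_0$ and $y_0$ mark the first worlds of two timers, and $c$ marks their other worlds. The roles $x_1$ and $y_h$ repeat the disappearance of $x_0$ and $y_0$ with a fixed delay. A $\step_k^i$ world watches its $i$-cell and its $\oi$-cell at once. It survives only if the timers of the former are longer than those of the latter by $1$ and by $k$, respectively. The role $s$ marks time $0$.

We call an $i$-cell \emph{full} if it initially contains a world with each of the seven roles in $\full_i$.

\begin{lemma}\label{lem:delay}
In a K45 model, every full $i$-cell $C$ satisfies $\lambda_C(s)=0$, $\lambda_C(x_1)=\lambda_C(x_0)+1$, and $\lambda_C(y_h)=\lambda_C(y_0)+h$ for $h\leq 3$.
\end{lemma}
\begin{proof}
A world with role $s^i$ has lifetime $0$. By~\eqref{eq:cell}, a world of $C$ with role $x_1^i$ satisfies its condition exactly at the times $t\leq\lambda_C(x_0)$, so its lifetime is $\lambda_C(x_0)+1$. Such a world exists because $C$ is full. The same argument applies to $y_1$, $y_2$ and $y_3$ in turn.
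\end{proof}

The next lemma makes no assumption about the shape of the model. In particular, a cell may contain many worlds with the same role, and the chain of $\step_k$ worlds may branch or cycle.

\begin{lemma}\label{lem:mult}
Let $C$ be a full $i$-cell of a K45 model, with $\lambda_C(x_0)=n<\infty$. If some $w\in C$ with role $\base^i$ or $\step_k^i$ has $\ell(w)\geq kn+2$, then $\lambda_C(y_0)=kn$.
\end{lemma}
\begin{proof}
We use induction on $n$, for both agents at once. We have $R_i(w)=C$, and the condition of $w$ holds at all times $t\leq kn+1$.

Suppose that $w$ has role $\base^i$. The formula $\has{s}_i$ is true at time $0$ and false at time $1$, so the same holds for $\has{x_0}_i$ and $\has{y_0}_i$. Therefore $n=0=\lambda_C(y_0)$.

Suppose that $w$ has role $\step_k^i$, and let $D=R_\oi(w)$. The first conjunct of the condition, at time $0$, shows that $D$ is full. The third conjunct, at times $n$ and $n+1$, gives $\lambda_D(x_1)=n$. By Lemma~\ref{lem:delay}, $\lambda_D(x_0)=n-1$, and $n\geq1$ because $D$ is full.

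The second conjunct, at time $kn+1$, gives a world of $D$ with role $\base^\oi$ or $\step_k^\oi$ and lifetime at least $kn+1\geq k(n-1)+2$. By the inductive hypothesis, $\lambda_D(y_0)=k(n-1)$, so $\lambda_D(y_k)=kn$ by Lemma~\ref{lem:delay}. The fourth conjunct, at times $kn$ and $kn+1$, now gives $\lambda_C(y_0)=kn$.
\end{proof}

\subsection{The Epistemic States}

Let $\rho\in\{x_0,y_0\}$. A \emph{$\rho^i$-timer of length $n$} is a sequence of worlds $u_0,\dots,u_n$, defined as follows. Let $i_0=i$ and $i_{h+1}=3-i_h$. The world $u_0$ has role $\rho^i$, and $u_h$ has role $c^{i_h}$ for $h\geq1$. For $h<n$, the set $\{u_h,u_{h+1}\}$ is an $i_{h+1}$-cell, and $\{u_n\}$ is an $i_{n+1}$-cell.

This is the alternating path of~\cite{ach}. The condition of $u_n$ is false at once, and for $h<n$ the condition of $u_h$ says that $u_{h+1}$ is alive. Hence $\ell(u_h)=n-h$, whatever the $i$-cell of $u_0$ is.

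\begin{definition}
The finite S5 model $\Gamma(i,k,n)$ has a distinguished $i$-cell, its \emph{top cell}, which consists of:
\begin{itemize}
\item one world for each of the roles $s^i,x_1^i,y_1^i,y_2^i,y_3^i$;
\item the first worlds of an $x_0^i$-timer of length $n$ and of a $y_0^i$-timer of length $kn$; and
\item a world $w$, the \emph{link}. If $n=0$, then $w$ has role $\base^i$. If $n>0$, then $w$ has role $\step_k^i$ and is also added to the top cell of a fresh copy of $\Gamma(\oi,k,n-1)$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[w/.style={draw,rounded corners,inner sep=3pt,fill=white}]
\draw[dashed,rounded corners] (-0.5,-1) rectangle (2.8,1);
\draw[rounded corners] (1.2,-0.9) rectangle (6.4,0.9);
\draw[dashed,rounded corners] (4.8,-1) rectangle (9.8,1);
\node[w] at (2,0) {$\step^1_k$};
\node[w] at (5.6,0) {$\step^2_k$};
\node[w] at (8.9,0) {$\base^1$};
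\node[w] (x2) at (0.3,0.42) {$x^1_0$}; \node[w] (y2) at (0.3,-0.42) {$y^1_0$};
\node[w] (x1) at (3.8,0.42) {$x^2_0$}; \node[w] (y1) at (3.8,-0.42) {$y^2_0$};
\node[w] (x0) at (7.3,0.42) {$x^1_0$}; \node[w] (y0) at (7.3,-0.42) {$y^1_0$};
\draw[dotted,thick] (x2) -- (0.3,1.4) node[above] {length $2$};
\draw[dotted,thick] (y2) -- (0.3,-1.4) node[below] {length $2k$};
\draw[dotted,thick] (x1) -- (3.8,1.4) node[above] {length $1$};
\draw[dotted,thick] (y1) -- (3.8,-1.4) node[below] {length $k$};
\draw[dotted,thick] (x0) -- (7.3,1.4) node[above] {length $0$};
\draw[dotted,thick] (y0) -- (7.3,-1.4) node[below] {length $0$};
\end{tikzpicture}
\caption{The model $\Gamma(1,k,2)$, with its top cell on the left. Dashed boxes are 1-cells, the solid box is a 2-cell, and dotted lines stand for timers. The roles $s,x_1,y_1,y_2,y_3$ are not drawn.}
\end{figure}

\begin{lemma}\label{lem:gamma}
Suppose that an S5 model contains a copy of $\Gamma(i,k,n)$ with its cells unchanged, except that the top cell $C$ may have further worlds, none of which has a role with superscript $i$. Then $C$ is full, $\lambda_C(x_0)=n$, $\lambda_C(y_0)=kn$, and the link has infinite lifetime.
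\end{lemma}
\begin{proof}
The first three claims follow from the construction. For the last one, we use induction on $n$. If $n=0$, then $\has{s}_i$, $\has{x_0}_i$ and $\has{y_0}_i$ are all true at time $0$ and false afterwards, so the condition of the link never fails.

If $n>0$, the inductive hypothesis applies to the $\oi$-cell $D$ of the link. So $D$ is full and $\ok_{k,\oi}$ is always true there. The formula $\full_i$ is true only at time $0$, when $\full_\oi$ is true as well. By Lemma~\ref{lem:delay}, $\lambda_D(x_1)=n$ and $\lambda_D(y_k)=kn$. Hence none of the four conjuncts ever fails.
\end{proof}

\subsection{Completing the Reduction}\label{sec:complete}

Let
\begin{gather*}
\fire_x=\has{x_0}_2\land\X\neg\has{x_0}_2,\qquad \fire_y=\has{y_0}_2\land\X\neg\has{y_0}_2,\\
\good_k=\G\theta_1\land\full_2\land\G\,\ok_{k,2}\land\F\,\fire_x .
\end{gather*}
We call a world a \emph{$(k,n)$-probe} if it has infinite lifetime, $\fire_x$ holds at it exactly at time $n$, and $\fire_y$ holds at it exactly at time $kn$.

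\begin{corollary}\label{cor:probe}
In a K45 model, every world that satisfies $\good_k$ is a $(k,n)$-probe for some $n\in\N$. Conversely, a plain world added to the top cell of $\Gamma(2,k,n)$ is a $(k,n)$-probe and satisfies $\good_k$, whatever its 1-cell is.
\end{corollary}
\begin{proof}
If $u$ satisfies $\good_k$, then $\ell(u)=\infty$, the 2-cell $C=R_2(u)$ is full, and $n=\lambda_C(x_0)$ is finite. As $\ok_{k,2}$ holds at $u$ at time $kn+2$, Lemma~\ref{lem:mult} gives $\lambda_C(y_0)=kn$. The converse follows from Lemma~\ref{lem:gamma}.
\end{proof}

Let $(T,H_2,H_3)$ be a tile system and $\tau_0\in T$. We take fresh variables $p_2$, $p_3$, $m$, and one variable $\tau$ for each tile. For $q\in T\cup\{m\}$, let
\[
\src_k(q)=\bK_1(p_k\land q\land\fire_x),\qquad \tgt_k(q)=\bK_1(p_k\land q\land\fire_y).
\]
The formula $\varPhi\in\mathsf{L}(\theta_1)$ is the conjunction of the following, where $k$ ranges over $\{2,3\}$ and $\tau,\tau'$ over $T$:
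\begin{align}
&\textstyle\G\theta_1\land\bigwedge_k K_1(p_k\to\good_k)\tag{F1}\\
&\textstyle\X\bigvee_\tau\src_2(\tau)\tag{F2}\\
&\textstyle\G\bigwedge_{\tau\neq\tau'}\neg(\src_2(\tau)\land\src_2(\tau'))\tag{F3}\\
&\textstyle\G\bigwedge_\tau(\src_2(\tau)\to\src_3(\tau))\tag{F4}\\
&\textstyle\G\bigwedge_{k,\tau}\big(\tgt_k(\tau)\to\bigvee_{\tau':(\tau,\tau')\in H_k}\src_2(\tau')\big)\tag{F5}\\
&\X\X\G(\src_2(m)\to\tgt_2(m))\tag{F6}\\
&\G\F(\src_2(\tau_0)\land\src_2(m)).\tag{F7}
\end{align}
The variable $m$ serves to mark the powers of two.

\begin{lemma}\label{lem:sound}
If $\varPhi$ is true at a world $r$ of a K45 model, then there is a recurring tiling.
\end{lemma}
\begin{proof}
By (F1), $\ell(r)=\infty$. By (F1) and Corollary~\ref{cor:probe}, every world of $R_1(r)$ that satisfies $p_k$ is a $(k,n)$-probe for some $n$. Variables do not change their values. So, at $r$,
\begin{equation}\label{eq:transport}
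\tgt_k(q)\text{ holds at time }t\quad\text{iff}\quad k\text{ divides }t\text{ and }\src_k(q)\text{ holds at time }t/k .
\end{equation}
Put $g(t)=\tau$ if $\src_2(\tau)$ holds at $r$ at time $t$. By (F3), $g$ is a partial function, and by (F2), $g(1)$ is defined.

Suppose that $g(t)=\tau$. By (F4), $\src_k(\tau)$ holds at time $t$ for both values of $k$. By~\eqref{eq:transport} and (F5), $g(kt)$ is defined and $(g(t),g(kt))\in H_k$. Therefore $f(a,b)=g(2^a3^b)$ is a tiling.

If $\src_2(m)$ holds at a time $t\geq2$, then (F6) and~\eqref{eq:transport} show that $t$ is even and that $\src_2(m)$ holds at time $t/2$. By induction, every positive time at which $\src_2(m)$ holds is a power of two. So (F7) yields $f(a,0)=\tau_0$ for infinitely many $a$.
\end{proof}

\begin{lemma}\label{lem:compl}
If there is a recurring tiling $f$, then $\varPhi$ has an S5 model.
\end{lemma}
\begin{proof}
Form a 1-cell from a world $r$, where all variables are false, and a plain world $u_{a,b,k}$ for each $a,b\in\N$ and $k\in\{2,3\}$. The variables true at $u_{a,b,k}$ are $p_k$, $f(a,b)$, and, if $b=0$, also $m$. Add $u_{a,b,k}$ to the top cell of its own copy of $\Gamma(2,k,2^a3^b)$.

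By Corollary~\ref{cor:probe}, (F1) holds at $r$, and so does~\eqref{eq:transport}. Moreover, $\src_k(\tau)$ holds at $r$ exactly at the times $2^a3^b$ with $f(a,b)=\tau$, and $\src_2(m)$ holds exactly at the powers of two. This gives (F2), (F3), (F4) and (F6). Finally, (F5) holds because $f$ is a tiling, and (F7) holds because it is recurring.
\end{proof}

Together with Lemma~\ref{lem:upper}, the last two lemmas give the main result.

\begin{theorem}\label{thm:s5}
For two or more agents, the satisfiability problem for the fixed formula $\theta_1$, of modal depth 1, is $\Sigma^1_1$-complete on each of S5, KD45 and K45.
\end{theorem}

\begin{corollary}
On these classes, the valid formulas of public announcement logic with iteration are not recursively enumerable, even without common knowledge and with only one formula ever announced. In particular, the logic has no recursive axiomatisation.
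\end{corollary}

\section{A Single Agent on Arbitrary Frames}\label{sec:k2}

Without~\eqref{eq:cell}, a world need not see the same worlds as its siblings, so the delay roles no longer work. With one more level of modal depth, a world can instead look one round ahead.

We use the roles $s,c,x,y_0,y_1,y_2,\base,\step_2,\step_3$, and we write $\lambda_w(\rho)$ for $\lambda(R(w),\rho)$. The role $s$ has condition $\bot$, and $c,x,y_0,y_1,y_2$ have condition $\bK c$. We use the shorthands
\begin{gather*}
\stay(\rho)=\bK(\rho\land\bK c),\qquad \nd_k=\base\lor\step_k,\qquad \full=\bK s\land\bK x\land\bK y_0,\\
\cp_k(\alpha,\rho)=\big(\alpha\to K(\nd_k\to\bK\rho)\big)\land\big(\neg\alpha\to K(\nd_k\to\neg\bK\rho)\big).
\end{gather*}
For $\rho\in\{x,y_0,y_1,y_2\}$ and $w$ alive at time $t$, the formula $\stay(\rho)$ holds at $w$ at time $t$ if and only if $t+1\leq\lambda_w(\rho)$. The remaining conditions are
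\begin{align*}
\cond(\base)&=(\bK s\leftrightarrow\bK x)\land(\bK s\leftrightarrow\bK y_0);\\
\cond(\step_k)&=\bK\nd_k\land\big(\full\to K(\nd_k\to\full)\big)\land\cp_k(\stay(x),x)\\
&\qquad\land\cp_k(\stay(y_{k-1}),y_0)\land\bigwedge_{1\leq h<k}(\stay(y_{h-1})\leftrightarrow\bK y_h).
\end{align*}
The announcement $\theta_2=\bigwedge_\rho(\rho\to\cond(\rho))$ has modal depth 2.

\begin{lemma}\label{lem:mult2}
In any model, if $\nd_k\land\full$ holds at $w$ at time $0$, $\lambda_w(x)=n<\infty$, and $\ell(w)\geq kn+2$, then $\lambda_w(y_0)=kn$.
\end{lemma}
\begin{proof}
We use induction on $n$. The case of role $\base$ is as in Lemma~\ref{lem:mult}. Let $w$ have role $\step_k$. Its condition holds at all times $t\leq kn+1$, so it has a successor $v$ that satisfies $\nd_k$ and is alive at all of these times. By the second conjunct, $\full$ holds at $v$ at time $0$.

The third conjunct says that for these $t$, we have $t+1\leq n$ if and only if $t\leq\lambda_v(x)$. As $\lambda_v(x)\geq0$, this gives $n\geq1$ and $\lambda_v(x)=n-1$. Since $\ell(v)\geq kn+1\geq k(n-1)+2$, the inductive hypothesis gives $\lambda_v(y_0)=k(n-1)$.

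The fourth conjunct, at times $k(n-1)$ and $k(n-1)+1$, gives $\lambda_w(y_{k-1})=kn-(k-1)$. If $1\leq h<k$ and $\lambda_w(y_h)=kn-h$, then the last conjunct, at times $kn-h$ and $kn-h+1$, gives $\lambda_w(y_{h-1})=kn-(h-1)$. Hence $\lambda_w(y_0)=kn$.
\end{proof}

\begin{theorem}\label{thm:k2}
For one or more agents, the satisfiability problem for the fixed formula $\theta_2$, of modal depth 2, is $\Sigma^1_1$-complete on the class of all frames.
\end{theorem}
\begin{proof}
A $\rho$-timer of length $n$ is now a directed path with $n$ edges, whose first world has role $\rho$ and whose other worlds have role $c$. Its first world has lifetime $n$.

We define a tree $\Gamma'(k,n)$. Its root sees a world with role $s$, an $x$-timer of length $n$, and a $y_0$-timer of length $kn$. If $n=0$, the root has role $\base$. If $n>0$, it has role $\step_k$, and it also sees a $y_h$-timer of length $kn-h$ for each $1\leq h<k$, and the root of $\Gamma'(k,n-1)$. These lengths make every equivalence in the root's condition true at all times. So, by induction on $n$, the root has infinite lifetime.

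Now redefine $\fire_x=\bK x\land\X\neg\bK x$, $\fire_y=\bK y_0\land\X\neg\bK y_0$, and
\[
\good_k=\G\theta_2\land\nd_k\land\full\land\F\,\fire_x.
\]
By Lemma~\ref{lem:mult2}, every world that satisfies $\good_k$ is a $(k,n)$-probe for some $n$. The root of $\Gamma'(k,n)$ is a $(k,n)$-probe that satisfies $\good_k$.

These two facts replace Corollary~\ref{cor:probe}, which is all that Lemmas~\ref{lem:sound} and~\ref{lem:compl} use about the announcement and the frames. We form $\varPhi$ with $\theta_2$ and $K$ in place of $\theta_1$ and $K_1$. In Lemma~\ref{lem:compl}, we let $u_{a,b,k}$ be the root of a copy of $\Gamma'(k,2^a3^b)$, and we let $r$ see all these roots. The upper bound is Lemma~\ref{lem:upper}.
\end{proof}

\section{Arbitrary Frames and Modal Depth 1}\label{sec:k1}

In this section, $\theta$ has depth at most 1, $\varphi\in\mathsf{L}(\theta)$, and all frames are allowed.

We call a set \emph{definable} if we can compute from $\theta$ and $\varphi$ a formula that defines it in the monadic second-order logic of $(\N,<)$. Sequences over a finite set are coded as tuples of subsets of $\N$. The monadic second-order theory of $(\N,<)$ is decidable~\cite{buchi}.

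Let $A$ be the finite set of \emph{labels}, that is, valuations of the variables of $\theta$ and $\varphi$. The \emph{view} of $w$ at time $t$ is the set of pairs $(i,b)\in\ag\times A$ such that some world of $R_i(w)$ with label $b$ is alive at time $t$. Views can only shrink over time. Whether $\theta$ is true at a living world depends only on its label $a$ and its view $Z$, and we write $(a,Z)\models\theta$ when it is.

We use the following \emph{grafting} operation. Given a family of pointed models for each agent, take their disjoint union, and add a new world with any label whose $i$-successors are the points of the $i$th family. No old world sees the new one. So the old worlds keep their lifetimes, and they satisfy the same formulas at each time.

\begin{lemma}\label{lem:life}
The set of pairs $(a,L)$ such that some world $w$ of some model has label $a$ and $L=\{t\in\N\mid t\leq\ell(w)\}$ is definable.
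\end{lemma}
\begin{proof}
Let $E_t$ be the set of labels that occur, in some model, at a world with lifetime exactly $t$. Let $B_t$ be the set of those that occur with lifetime at least $t$, so $B_0=A$. Call a chain of views $Z_0\supseteq\dots\supseteq Z_t$ \emph{feasible} if
\begin{itemize}
\item $b\in E_u$ whenever $u<t$ and $(i,b)\in Z_u\setminus Z_{u+1}$, and
\item $b\in B_t$ whenever $(i,b)\in Z_t$.
\end{itemize}
The first $t+1$ views of any world form a feasible chain. Conversely, by grafting one witness for each pair in $Z_0$, we realise any feasible chain at a world with any label. Therefore:
\begin{itemize}
\item $a\in B_{t+1}$ iff some feasible chain $Z_0,\dots,Z_t$ has $(a,Z_u)\models\theta$ for all $u\leq t$;
\item $a\in E_t$ iff some feasible chain $Z_0,\dots,Z_t$ has $(a,Z_u)\models\theta$ for all $u<t$, and $(a,Z_t)\not\models\theta$.
\end{itemize}
These are monadic second-order statements about the sequences $(E_t)_t$ and $(B_t)_t$. They determine $E_t$ and $B_{t+1}$ from $E_0,\dots,E_{t-1}$ and $B_t$. So, together with $B_0=A$, they define both sequences. Finally, by compactness, the label $a$ occurs with infinite lifetime if and only if $a\in B_t$ for all $t$.
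\end{proof}

The \emph{rank} of a formula of $\mathsf{L}(\theta)$ is the nesting depth of the operators $K_i$ in it; $\X$ and $\G$ do not count. Let $\mathit{Sub}_d$ be the set of subformulas of $\varphi$ of rank at most $d$. The \emph{$d$-history} of a world is the tuple $(a,L,(S_\psi)_{\psi\in\mathit{Sub}_d})$. Here $a$ is its label, $L$ is the set of times at which it is alive, and $S_\psi\subseteq L$ is the set of times at which $\psi$ holds at it. Let $\mathcal{H}_d$ be the set of all $d$-histories of worlds in all models.

\begin{lemma}\label{lem:hist}
For every $d$, the set $\mathcal{H}_d$ is definable.
\end{lemma}
\begin{proof}
For a variable $p$, the set $S_p$ is $L$ or $\emptyset$, according to $a$. Furthermore, $S_\bot=\emptyset$ and
\begin{align*}
S_{\neg\psi}&=L\setminus S_\psi, & S_{\X\psi}&=\{t\mid t+1\in S_\psi\},\\
S_{\psi\land\chi}&=S_\psi\cap S_\chi, & S_{\G\psi}&=\{t\in L\mid u\in S_\psi\text{ for all }u\in L\text{ with }u\geq t\}.
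\end{align*}
With Lemma~\ref{lem:life}, these equations define $\mathcal{H}_0$.

Suppose that $\mathcal{H}_d$ is definable. The \emph{contribution} $Q(h)$ of a $d$-history $h$ is a tuple of subsets of $\N$, indexed by $A\cup\mathit{Sub}_d$. For $b\in A$, the set $Q_b(h)$ is $L$ if $b=a$, and it is empty otherwise. For $\psi\in\mathit{Sub}_d$, we let $Q_\psi(h)=L\setminus S_\psi$.

Given a world $w$, let $U^i$ be the componentwise union of the contributions of its $i$-successors. Its label $a$ and the tuples $U^i$ determine its $(d+1)$-history in a definable way:
\begin{itemize}
\item its view at time $t$ is $Z_t=\{(i,b)\mid t\in U^i_b\}$;
\item $L=\{t\mid (a,Z_u)\models\theta\text{ for all }u<t\}$; and
\item $S_{K_i\psi}=L\setminus U^i_\psi$, and the other sets follow from the equations above.
\end{itemize}
By grafting, the label and the tuples $U^i$ can be chosen independently, and the possible values of each $U^i$ are exactly the unions of contributions of members of $\mathcal{H}_d$. A tuple $U$ is such a union if and only if, for every index $e$ and every $t\in U_e$, some $h\in\mathcal{H}_d$ has $t\in Q_e(h)$ and $Q(h)\subseteq U$ componentwise. This condition is definable, and therefore so is $\mathcal{H}_{d+1}$.
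\end{proof}

\begin{theorem}\label{thm:k1}
For any number of agents, it is decidable, given $\theta$ of modal depth at most 1 and $\varphi\in\mathsf{L}(\theta)$, whether $\varphi$ is satisfiable on the class of all frames.
\end{theorem}
\begin{proof}
Let $d$ be the rank of $\varphi$. Then $\varphi$ is satisfiable if and only if some member of $\mathcal{H}_d$ has $0\in S_\varphi$. By Lemma~\ref{lem:hist}, this is a computable monadic second-order sentence about $(\N,<)$.
\end{proof}

In particular, the logic of the iterated modal derivative $\theta=\bK\top$, an announcement studied in~\cite{mm}, is decidable when the language has no transitive closure and no other announcement.

\section{The Case of Eventual Self-Refutation}\label{sec:esr}

We return to two agents and to the classes S5, KD45 and K45. The first lemma makes the bounds on the number of rounds uniform; its second claim is also in~\cite{yops}.

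\begin{lemma}\label{lem:re}
A formula $\theta$ is eventually self-refuting if and only if $\neg\X^n\top$ is valid for some $n$. It is finitely stabilising if and only if $\X^n\top\to\X^{n+1}\top$ is valid for some $n$. Both properties are in $\Sigma^0_1$.
\end{lemma}
\begin{proof}
The ``if'' directions are immediate. If every $\X^n\top$ is satisfiable, then compactness gives a world with infinite lifetime. If every $n$ is the exact lifetime of a world in some model, then the disjoint union of these models changes in every round. The last claim follows because validity of these formulas is decidable.
\end{proof}

We cannot reuse the timers of Section~\ref{sec:s5}. They exist in every length, so they alone would prevent both properties. Instead, we arrange that a timer of length $n$ can only be built from a tiling of a square whose size grows with $n$.

\subsection{The Announcement}

Let $(T,H_2,H_3)$ be a tile system. We use the roles $\link^i$, $\echo^i$, and $\tau^i$ for $\tau\in T$, with the shorthands
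\[
\now_i(\tau)=\bK_i(\tau^i\land\neg\has{\echo}_\oi),\qquad
\nxt_i(\tau)=\bK_i(\tau^i\land\has{\echo}_\oi\land\neg\has{\link}_\oi).
\]
At a given time, the truth of these two formulas at a world depends only on its $i$-cell, so we may say that they hold \emph{in} the cell. The conditions are
\begin{align*}
\cond(\echo^i)&=\has{\link}_i;\qquad\qquad \cond(\tau^i)=\has{\echo}_\oi;\\
\cond(\link^i)&=\has{\link}_\oi\land\bigwedge_{\tau\neq\tau'}\neg(\now_i(\tau)\land\now_i(\tau'))\\
&\quad\land\bigvee_{(\tau,\tau')\in H_2}(\now_i(\tau)\land\nxt_i(\tau'))
\land\bigvee_{(\tau,\tau')\in H_3}(\now_i(\tau)\land\now_\oi(\tau')).
\end{align*}
The announcement is $\theta_T=\bigvee_\rho(\rho\land\cond(\rho))$. It has modal depth 2, and this time plain worlds have lifetime $0$. Intuitively, a cell displays one row of a tiling, one tile per round, and a link compares that row with the next one.

\begin{lemma}\label{lem:next}
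In a K45 model, if $\nxt_i(\tau)$ holds in an $i$-cell at time $t$, then $\now_i(\tau)$ holds in it at time $t+1$.
\end{lemma}
\begin{proof}
Let $v$ be the witness at time $t$, and let $D=R_\oi(v)$. As $\has{\echo}_\oi$ holds at $v$, the world $v$ is alive at time $t+1$. As $\has{\link}_\oi$ fails at $v$, by~\eqref{eq:cell} it also fails at every living world of $D$. So no world of $D$ with role $\echo^\oi$ is alive at time $t+1$, and $v$ then witnesses $\now_i(\tau)$.
\end{proof}

\begin{lemma}\label{lem:short}
If the $N\times N$ square cannot be tiled, then $\M_{2N+2}$ is empty for every K45 model $\M$.
\end{lemma}
\begin{proof}
Suppose that a world $w_0$ with role $\link^{i_0}$ has lifetime at least $2N$, and let $i_{b+1}=3-i_b$. By the first conjunct of the link condition, we can choose worlds $w_1,\dots,w_{N-1}$ in turn, such that $w_b\in R_{i_b}(w_{b-1})$ has role $\link^{i_b}$ and lifetime at least $2N-b$. Let $C_b=R_{i_b}(w_b)$. By~\eqref{eq:cell}, $C_{b+1}=R_{i_{b+1}}(w_b)$.

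For $a,b<N$, the condition of $w_b$ holds at time $a$. So there is a unique tile $f(a,b)$ such that $\now_{i_b}(f(a,b))$ holds in $C_b$ at time $a$. By the third conjunct and Lemma~\ref{lem:next}, $f$ respects $H_2$. By the fourth conjunct, it respects $H_3$. Thus $f$ tiles the square, a contradiction.

Hence links have lifetime at most $2N-1$. It follows that worlds with an $\echo$ role have lifetime at most $2N$, and worlds with a tile role have lifetime at most $2N+1$.
\end{proof}

\subsection{The Epistemic States}

Let $f$ be a tiling. For $b\in\N$ and $n\geq-1$, we define a finite S5 model $\Delta(i,b,n)$ with a top $i$-cell, by recursion on $n$. The model $\Delta(i,b,-1)$ is a single world with role $\echo^i$. For $n\geq0$, the top cell consists of:
\begin{itemize}
\item a world with role $\echo^i$;
\item a world with role $\link^i$, also added to the top cell of a fresh copy of $\Delta(\oi,b+1,n-1)$; and
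\item worlds $v_0,\dots,v_n$, where $v_a$ has role $f(a,b)^i$. For $a\geq1$, the world $v_a$ is also added to the top cell of a fresh copy of $\Delta(\oi,0,a-2)$.
\end{itemize}

\begin{lemma}\label{lem:long}
Suppose that an S5 model contains a copy of $\Delta(i,b,n)$ with its cells unchanged, except that the top cell $C$ may have further worlds, none of which has a role with superscript $i$. Then $\lambda_C(\link)=n$ and $\lambda_C(\echo)=n+1$. Moreover, at each time $a\leq n$, the formula $\now_i(\tau)$ holds in $C$ if and only if $\tau=f(a,b)$.
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=-1$ is immediate, so let $n\geq0$.

For $a\geq1$, the inductive hypothesis shows that the $\oi$-cell $D$ of $v_a$ has $\lambda_D(\link)=a-2$ and $\lambda_D(\echo)=a-1$. The $\oi$-cell of $v_0$ contains no $\echo$ world. So in all cases $\ell(v_a)=a$, and $v_a$ witnesses $\now_i(f(a,b))$ at time $a$ and at no other time. This proves the last claim. For $a\geq1$, the world $v_a$ also witnesses $\nxt_i(f(a,b))$ at time $a-1$.

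Now consider the link of $C$ at a time $a<n$. By the above, $\now_i(f(a,b))$ and $\nxt_i(f(a+1,b))$ hold, and no other $\now_i(\tau)$ does. By the inductive hypothesis, $\has{\link}_\oi$ and $\now_\oi(f(a,b+1))$ hold. As $f$ is a tiling, the condition of the link is true. At time $n$, the formula $\has{\link}_\oi$ is false. So the link has lifetime $n$, and the $\echo$ world has lifetime $n+1$.
\end{proof}

\begin{theorem}\label{thm:esr}
For two or more agents, on each of S5, KD45 and K45, eventual self-refutation and finite stabilisation are $\Sigma^0_1$-complete, already for formulas of modal depth 2.
\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:re}. If the tile system has no tiling, then some square cannot be tiled, and $\theta_T$ has both properties by Lemma~\ref{lem:short}. If it has a tiling, then by Lemma~\ref{lem:long} every $n\in\N$ is the lifetime of a world in an S5 model. By Lemma~\ref{lem:re}, $\theta_T$ then has neither property.
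\end{proof}

\section{Conclusions}\label{sec:concl}

Repeating one announcement of modal depth 1 is enough to make two-agent S5 highly undecidable. The same fragment is decidable on arbitrary frames, so it is the frame conditions that cause the difficulty. They let one world compare the histories of two cells, which on arbitrary frames requires depth 2. Theorem~\ref{thm:esr} shows that no effective criterion can extend the Holliday--Icard characterisation of eventual self-refutation to two agents.

We leave two cases unsettled on S5. One is finite stabilisation at depth 1. The other is satisfiability when $\theta$ only asserts ignorance, as in the muddy children puzzle; our $\theta_1$ tests for both the presence and the absence of roles.

\paragraph*{A decidable case: self-refutation at depth 1}
Yamada~\cite{yops} shows that transfinite repetition of $\theta$ empties every model exactly when $\theta$ cannot be both true and common knowledge. At depth 1, the same criterion decides the finite notion, so the depth in Theorem~\ref{thm:esr} is optimal for self-refutation on S5.

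\begin{theorem}\label{thm:esr1}
On S5, with any number of agents, a formula $\theta$ of modal depth at most 1 is eventually self-refuting if and only if there is no non-empty model in which $\theta$ is true at every world. This condition is decidable.
\end{theorem}
\begin{proof}
A model in which $\theta$ is true everywhere never changes, which proves one direction. For the other, suppose that some world has infinite lifetime.

We use the labels and views of Section~\ref{sec:k1}. The \emph{type} of a living world at a given time is the pair of its label and its view. The \emph{$i$-part} of a view $Z$ is $\{b\mid(i,b)\in Z\}$. Call a type \emph{persistent} if, for every $m$, some world of some S5 model is alive and has this type at $m$ consecutive times. A view changes at most $q=|\ag\times A|$ times, so a world with infinite lifetime provides a persistent type. Taking $m=2$ shows that every persistent type satisfies $\theta$.

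Let $(a,Z)$ be persistent and $(i,b)\in Z$. We claim that some persistent type has label $b$ and the same $i$-part as $Z$. Given $m$, take a world $w$ that has type $(a,Z)$ at $m(q+1)$ consecutive times. Take $v\in R_i(w)$ with label $b$ that is alive at the last of them. The view of $v$ is constant at $m$ consecutive times among these, and by~\eqref{eq:cell} it has the same $i$-part as $Z$. There are finitely many types, so one type serves for infinitely many $m$, which proves the claim.

Now form an S5 model whose worlds are the persistent types, each with its own label. Two types are $i$-related when their $i$-parts are equal. By reflexivity, the label of a persistent type lies in each of its $i$-parts. Together with the claim, this shows that the world $(a,Z)$ has view exactly $Z$. Hence $\theta$ is true everywhere in this model. Its size is at most the number of types, so a finite search decides the condition.
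\end{proof}

\end{document}
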